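# Isotopy and total curvature: embedded local minima

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study local minima of total curvature on embedded surfaces in 3-space. We show that the 2-sphere has a relatively isotopy tight embedding of total curvature $4\pi+8\pi k$ exactly when $k=0$ or $k\ge 3$, which solves a problem of Kuiper and Meeks. We also show that local minima are $C^0$-dense in every isotopy class of closed surfaces, and that non-convex embedded spheres occur as local minima in all higher dimensions.

## 1 Introduction

The *total curvature* $\kappa(f)$ of an immersion $f\colon M\to\mathbb R^{n+1}$ of a closed orientable $n$-manifold is the volume swept out by its Gauss map, counted with multiplicity. For a surface with Gaussian curvature $K$ it equals $\int|K|\,d\sigma$. For a unit vector $v$, let $f_v=\langle f,v\rangle$. The vectors $v$ for which $f_v$ is a Morse function form an open set of full measure, and the number $\mu(f_v)$ of critical points is locally constant on this set. One has

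$$\kappa(f)=\frac12\int_{\mathbb S^n}\mu(f_v)\,dv,\tag{1.1}$$

see [1]. On spheres, the minimum of $\kappa$ is attained precisely by the convex embeddings [2]. A non-convex simple plane curve can always be perturbed so that its total curvature drops [3, Proposition 2.2]. Every embedded 2-sphere is isotopic to a convex one, so it is natural to ask: *can the total curvature of every non-convex embedded sphere be lowered by a small perturbation?*

Kuiper and Meeks [7] studied local minima through the following notion. An immersion $f$ is *relatively isotopy tight (RIT)* if all its Morse height functions have the same number $m$ of critical points, and every Morse height function of every nearby immersion has at least $m$. By (1.1), such an $f$ is a local minimum of $\kappa$. We call $f$ *strongly RIT* if "nearby" can be taken in the $C^0$-sense.

Kuiper and Meeks showed that an RIT surface of genus $g$ has $\kappa=4\pi(1+g+2k)$ for an integer $k\ge0$. Their Problem 5, from 1984, asks whether an embedded RIT 2-sphere can have $k>0$, and they ruled out $k=1$. Ekholm [4] took up the problem. He proved that a non-convex local minimum on $S^2$ for which $0$ is a regular value of $K$ is RIT and has self-intersections, and he excluded a further class of RIT embeddings. We know of no later progress. These results point to a negative answer, but the answer is positive.

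**Theorem 1.1.** *Let $k\ge0$ be an integer. There is an RIT embedding $S^2\to\mathbb R^3$ with total curvature $4\pi+8\pi k$ if and only if $k\ne1,2$. For these $k$, the embedding can be taken $C^\infty$ and strongly RIT.*

The proof is given in Section 5.1. In particular, the least total curvature of a non-convex embedded RIT sphere is $28\pi$. Local minima are in fact found near every surface.

**Theorem 1.2.** *Let $f\colon M\to\mathbb R^3$ be a smooth embedding of a closed connected surface of genus $g$, and let $\epsilon>0$. For every sufficiently large $k$ there is a smooth isotopy $f_t$, $0\le t\le1$, with $f_0=f$ and $|f_t-f|<\epsilon$, such that $f_1$ is strongly RIT and $\kappa(f_1)=4\pi(1+g+2k)$.*

We prove this in Section 5.2. Global minima behave very differently: the isotopy class of a knotted torus contains none [8]. Our last result, proved in Section 5.3, shows that plane curves are the only exception among spheres.

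**Theorem 1.3.** *For all $n\ge3$ and $k\ge5$ there is a smooth, strongly RIT embedding $S^n\to\mathbb R^{n+1}$ with total curvature $(2k+1)\operatorname{vol}(\mathbb S^n)$.*

Our spheres consist of $k+1$ convex surfaces, each with one hole, joined by a surface with $K\le0$ that reaches each of them from the inside. Section 4 shows that each of these convex surfaces must be entered by another one. They therefore cannot be arranged hierarchically, and we let them enter each other in a cycle.

Attaching tubes to flat pieces is the classical way to build tight surfaces, see [1]. Smoothing polyhedra without creating positive curvature was studied by Kühnel and Pinkall [6], and we prove the version that we need. Results from [4] and [7] are used only to exclude $k=1,2$.

## 2 Height functions and polyhedral models

This section reduces the construction of strongly RIT surfaces to a problem about polyhedra.

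### 2.1 Cups

Let $M$ be a closed connected $n$-manifold and let $f\colon M\to\mathbb R^{n+1}$ be continuous. A compact set $N\subset M$ with nonempty frontier $\partial N$ is a *cup* of $f$ if

$$\max_{\partial N}f_v<\max_N f_v\quad\text{for all }v\in\mathbb S^n.$$

**Lemma 2.1.** *Let $N_0,\dots,N_k$ be disjoint cups of $f$. Then they are cups of every continuous map $h$ sufficiently $C^0$-close to $f$. If such an $h$ is an immersion, each of its Morse height functions has at least $4k+4-\chi(M)$ critical points when $n=2$, and at least $4k+2$ when $n\ge3$.*

*Proof.* The difference of the two maxima is continuous and positive on $\mathbb S^n$, so it has a positive lower bound. This gives the first claim.

Let $c_i$ be the number of critical points of index $i$ of $h_v$. Applying the cup condition to $\pm v$ gives $c_0,c_n\ge k+1$. If $n=2$, then $\mu(h_v)=2(c_0+c_2)-\chi(M)$. If $n\ge3$, connectedness gives $c_1\ge c_0-1$ and $c_{n-1}\ge c_n-1$. ∎

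**Lemma 2.2.** *Suppose that a smooth immersion $f$ of a closed surface of genus $g$ has $k+1$ disjoint cups, and that $\int_{K>0}K\,d\sigma\le4\pi(k+1)$. Then $f$ is strongly RIT and $\kappa(f)=4\pi(1+g+2k)$.*

*Proof.* Put $m=4k+4-\chi(M)$. By the Gauss–Bonnet theorem,

$$\kappa(f)=2\int_{K>0}K\,d\sigma-2\pi\chi(M)\le2\pi m.$$

Lemma 2.1 gives $\mu\ge m$ for $f$ and for all $C^0$-close immersions. By (1.1), $\mu(f_v)=m$ almost everywhere. By local constancy this holds whenever $f_v$ is Morse. ∎

### 2.2 Simple polyhedra

A *domain* is a closed region of $\mathbb R^3$ bounded by a closed embedded polyhedral surface, possibly disconnected. A *solid* is a compact domain. We write $X-Y$ for the closure of $X\setminus Y$, and we call $\mathbb R^3-X$ the *exterior* of $X$.

Write $\vee$ for maximum and $\wedge$ for minimum. A domain is *simple* if near each boundary point $p$ it equals $\{\Phi\le0\}$ for one of the expressions below. The $\ell_i$ are signed distances to planes through $p$ with linearly independent normals.

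| $\Phi$ | type of $p$ |
|---|---|
| $\ell_1$ | face point |
| $\ell_1\vee\ell_2$ | point of a convex edge |
| $\ell_1\wedge\ell_2$ | point of a concave edge |
| $(\ell_1\vee\ell_2)\vee\ell_3$ or $(\ell_1\wedge\ell_2)\wedge\ell_3$ | corner |
| $(\ell_1\vee\ell_2)\wedge\ell_3$ or $(\ell_1\wedge\ell_2)\vee\ell_3$ | saddle |

Passing to the exterior exchanges convex and concave edges and preserves the other types.

Two domains are in *general position* if no vertex of either lies on the boundary of the other, and no edge of one meets an edge of the other. This holds after a generic translation of one of them.

**Lemma 2.3.** *Let $X$ and $Y$ be domains in general position, and suppose that the boundary of neither meets a concave edge of the other. Then $X\cup Y$ is a domain, and each point of $\partial X\cap\partial Y$ is a saddle of $X\cup Y$ or lies on a concave edge of it.*

*Proof.* At such a point either two faces cross transversally, which gives $\ell_1\wedge\ell_2$, or a convex edge crosses a face transversally, which gives $(\ell_1\vee\ell_2)\wedge\ell_3$. ∎

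We keep track of topology as follows. Call a solid a *ball* if it is bounded by a 2-sphere. By duality this holds if and only if the solid is acyclic, and if and only if its exterior, with $\infty$ added, is acyclic. By the Mayer–Vietoris sequence, two acyclic polyhedra with acyclic intersection have acyclic union. Note also that if a convex polytope meets $\partial X$ only in the interior of one face, then its intersection with $X$ is convex.

A convex polytope $B$ *spans the cup* $N\subset\partial W$ if $N$ is compact, $\partial N\subset\operatorname{int}B$, and the sets $N$, $\partial W$ and $\partial B$ coincide near every vertex of $B$. Since $N$ contains the vertices of $B$, it is indeed a cup of the inclusion $\partial W\subset\mathbb R^3$.

**Definition 2.4.** A *model of order $k$* is a simple solid $W$ with connected boundary, together with $k+1$ convex polytopes spanning disjoint cups, such that every corner of $W$ is a vertex of one of these polytopes.

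Most of our cups arise in the following way. A *tent* in a convex polytope $B$ is a convex pyramid $Q$ whose base lies in the interior of a face of $B$ and whose apex lies in $\operatorname{int}B$. The solid $B-Q$ is a ball. The base vertices of $Q$ are saddles of it, the base edges are convex, and the lateral edges are concave. The complement of the base in $\partial B$, extended by a thin collar on the lateral faces of $Q$, is a cup spanned by $B$. The apex is a new vertex which is not a saddle, so it will have to be removed.

### 2.3 Smoothing

**Proposition 2.5.** *Let $\Sigma$ be the boundary of a simple solid. For small $\tau>0$ there are smooth embedded surfaces $\Sigma_\tau$, and homeomorphisms $\Sigma\to\Sigma_\tau$ converging uniformly to the identity as $\tau\to0$, such that $\int_{K>0}K\,d\sigma$ on $\Sigma_\tau$ is at most the sum of the exterior solid angles at the corners of $\Sigma$.*

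*If $\Sigma$ has genus $g$ and bounds a model of order $k$, then for small $\tau$ the surface $\Sigma_\tau$ is strongly RIT, with total curvature $4\pi(1+g+2k)$.*

*Proof.* Fix a smooth even convex function $\beta$ with $\beta(t)=|t|$ for $|t|\ge1$, and put

$$s\vee_\tau t=\tfrac12\Bigl(s+t+\tau\beta\bigl(\tfrac{s-t}\tau\bigr)\Bigr),\qquad s\wedge_\tau t=\tfrac12\Bigl(s+t-\tau\beta\bigl(\tfrac{s-t}\tau\bigr)\Bigr).$$

These operations are symmetric. They differ from $\vee$ and $\wedge$ by at most $\tau$, and agree with them when $|s-t|\ge\tau$. Their partial derivatives are non-negative and sum to $1$.

Fix an order of the faces at each corner. In each local expression $\Phi$, replace $\vee,\wedge$ by $\vee_\tau,\wedge_\tau$. The resulting functions are compatible. Indeed, let $q\in\Sigma$ lie in the chart at $p$. An operation whose arguments differ at $q$ returns one of them unchanged on a fixed neighborhood of $q$, for all small $\tau$. Deleting these operations from the expression at $p$ leaves the expression at $q$. By compactness we obtain, for small $\tau$, a smooth function $\Phi_\tau$ on a fixed neighborhood of $\Sigma$. Put $\Sigma_\tau=\{\Phi_\tau=0\}$.

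A partition of unity gives a vector field $\xi$ with $d\ell(\xi)>0$ along each closed face, where $\ell$ is the function of that face. Since $d\Phi_\tau$ is a convex combination of the $d\ell$ of the nearby faces, $d\Phi_\tau(\xi)>0$ near $\Sigma$. Each short flow line of $\xi$ therefore crosses $\Sigma$ and $\Sigma_\tau$ exactly once. This defines the homeomorphisms.

The curvature of $\Sigma_\tau$ has the sign of the determinant of $\nabla^2\Phi_\tau$ restricted to the tangent plane. In the charts at faces and edges, the Hessian has rank at most one, so $K=0$.

At a saddle we have, up to sign, $\Phi_\tau=a\wedge_\tau\ell_3$ with $a=\ell_1\vee_\tau\ell_2$. Hence

$$\nabla^2\Phi_\tau=c_1(d\ell_1-d\ell_2)^2-c_2(da-d\ell_3)^2,\qquad c_1,c_2\ge0.$$

A difference of two squares has non-positive determinant on every plane, so $K\le0$ there.

At a corner, $\Sigma_\tau$ is part of the boundary of a convex set whose outer normals lie in the spherical triangle spanned by the three face normals. The Gauss map of a convex surface is injective where $K>0$. The corner thus contributes at most the area of that triangle, which is its exterior solid angle.

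For a model, the cups persist on $\Sigma_\tau$ by Lemma 2.1. The exterior solid angles of each of the $k+1$ polytopes sum to $4\pi$, so Lemma 2.2 applies. ∎

## 3 Interlocking spheres

Here we construct models bounded by spheres. A *free ray* of a model $W$ is a ray which meets $W$ only in its initial point, this being a face point outside the cups. A *spherical model* is a model which is a ball and has a free ray. It is *symmetric* if the solid, each cup and the ray are invariant under reflection in a plane that contains no vertex.

### 3.1 Six cups

The first model is a triangular plate with a long bottle along each edge. The bottle is a convex polytope with a convex cavity, which is reached through a neck. The edge of the plate is pushed through the neck, and the narrow end of each bottle lies in the cavity of the previous one.

Let $u_0,u_1,u_2$ be barycentric coordinates on $\mathbb R^2$, scaled to have sum $1000$, with indices taken mod $3$. Let $z$ be the third coordinate of $\mathbb R^3$. The *plate* is

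$$P=\{u_0,u_1,u_2\ge0,\ |z|\le1\}.$$

For fixed $j$ we use the affine coordinates $x=u_j$, $y=u_j-100u_{j+1}$ and $z$. In these coordinates,

$$P=\{x\ge0,\ y\le x,\ 101x-y\le10^5,\ |z|\le1\}.$$

Define the *body*, the *cavity* and the *neck* by

$$\begin{aligned}
B&=\{-3\le x\le5000,\ \ -1\le y\le3000,\ \ |z|\le10(x+4)\},\\
C&=\{-2\le x\le4000,\ \ 1\le y\le2000,\ \ |z|\le9(x+3)\},\\
A&=\{2y+1\le x\le2000,\ \ |y|\le2,\ \ |z|\le x+4\}.
\end{aligned}$$

Let $Q$ be the tent in $C$ with apex $q=(2,\frac54,0)$ and base $\{0\le x\le3000,\ y=1,\ |z|\le8(x+1)\}$. Put $V=C-Q$. The *bottle* is $G=B-(V\cup A)$. We add the index $j$ when it is needed.

**Lemma 3.1.** *The solid $W=P\cup G_0\cup G_1\cup G_2$ is a symmetric spherical model of order $5$.*

*Proof.* **One bottle.** We have $C\subset\operatorname{int}B$. The neck meets $\partial B$ only in the interior of the face $y=-1$. Its part with $y\ge1$ satisfies

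$$3\le x\le2000,\qquad|z|\le x+4<8(x-2).$$

It therefore meets $\partial V$ only in the interior of the lateral face $F$ of $Q$ whose base edge lies in $x=3000$. The vertices of $A$ lie outside $B$ or inside $V$.

Thus $\partial G$ consists of the spheres $\partial B$ and $\partial V$ joined by a tube, and $G$ is a ball. Its vertices are the corners of $B$ and $C$, the apex $q$, and saddles.

**The bottles are disjoint.** Let $\tilde x,\tilde y$ be the coordinates for the index $j+1$. Then

$$x=1000-1.01\,\tilde x+0.01\,\tilde y,\qquad y=x-100\,\tilde x.$$

Consider a point of $B_j\cap B_{j+1}$. From $\tilde x\ge-3$ and $\tilde y\le3000$ we get $x<1034$. Then $y\ge-1$ gives $\tilde x<11$. Consequently

$$988<x<1034,\qquad-1\le y<1334,\qquad|z|<150.$$

Such a point lies in $\operatorname{int}A_j$ if $y<2$, and in $\operatorname{int}V_j$ otherwise. Hence $G_j\cap B_{j+1}=\emptyset$. This covers all three pairs of bottles.

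**The plate.** On $P\cap B$ we have $0\le x\le1000$ and $-1\le y\le x$. On this set, $C$ is cut out by $y\ge1$, and $A$ by $x\ge2y+1$ and $y\le2$. Therefore

$$P\cap G=P\cap\{x\le2y+1\}\cap\bigl(\{y\le1\}\cup Q\bigr).\tag{3.1}$$

This is a union of two convex sets containing $(2,1,0)$, so it is acyclic.

On the set (3.1) we have $0\le x\le\frac72$, $-\frac12\le y\le\min(x,\frac54)$ and $|z|\le1$. The only edges of $G$ that it meets are the four lateral edges of $Q$ and the edge $F\cap\{x=2y+1\}$. All five are convex edges of $G$. Their parts with $|z|\le1$ lie in the region $\frac74\le x\le\frac72$, $1\le y\le\frac54$. So they cross $\partial P$ only at interior points of the faces $z=\pm1$.

The apex $q$ is interior to $P$. The vertices $(0,0,\pm1)$ of $P$ are interior to $G$, and as $j$ varies these are all six vertices of $P$. Lemma 2.3 now shows that $W$ is simple and that its only corners are the vertices of the $B_j$ and $C_j$. By (3.1), $W$ is a ball.

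**Cups.** The polytope $B$ spans the cup consisting of $\partial B\setminus\operatorname{int}A$ and $\partial A\cap\{-1\le y\le-\frac34\}$. The polytope $C$ spans the cup given by its tent. These sets avoid the plate, and they are disjoint.

**The ray.** Take the ray from $(2000,0,0)$ in the direction $(-1,-101,0)$. It starts on a wall of the neck and leaves $B_j$ through the neck. Along it $u_{j+2}=-1020$, so it misses $P$ and $B_{j+2}$. Also $\tilde y=u_{j+1}-100u_{j+2}>3000$ along it, so it misses $B_{j+1}$. The ray is therefore free.

Everything is invariant under $z\mapsto-z$, and all vertices of $W$ have $|z|\ge1$. ∎

Together with Proposition 2.5, this already answers the question of Kuiper and Meeks, with total curvature $44\pi$.

### 3.2 Four cups

To use fewer cups, we let each cavity protrude from its body inside a solid pyramid. The apex of each pyramid is buried in the other pyramid.

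**Lemma 3.2.** *There is a spherical model of order $3$.*

*Proof.* A prime denotes the image under the half-turn $(x,y,z)\mapsto(-x,z,y)$. The model will have the form $G\cup G'$.

**Step 1: the configuration.** Put $\phi=x-y-8z$ and $\psi=x-6y-20$, and let $L$ be the line $\phi=\psi=0$. Put

$$a=(4,0,-4),\quad b=(134,0,-24),\quad c=(4,0,24),$$
$$t=(5,0,20),\quad r=(20,0,\tfrac52),\quad e=(-13,-5,-1).$$

Let $\Delta$ be the triangle $abc$, and let $B_0$ be the tetrahedron with base $\Delta$ and apex $(20,1,0)$. Let $F$ be the convex quadrilateral with vertices $a$, $(32,0,-8)$, $(40,0,5)$, $(8,0,1)$, and let $E_0$ be the pyramid with base $F$ and apex $e$. The following facts are checked by substitution.

- (a) The point $t$ is interior to $\Delta$, and $F\setminus\{a\}$ lies in the interior of the triangle $abt$. Since $x\ge4$ on $B_0$, we have $B_0\cap B_0'=\emptyset$.
- (b) We have $\phi\ge0$ on $E_0$, with equality on the face $H$ with vertices $e$, $(40,0,5)$, $(8,0,1)$. The point $a'=\frac45e+\frac15(32,0,4)=(-4,-4,0)$ is interior to $H$. The line $L$ passes through $a'$. It leaves $H$ and enters $B_0$ at $r$, an interior point of the base edge of $H$.
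- (c) The point $e'=\frac15e+\frac45(\frac{39}2,0,-6)$ is interior to $E_0$. It has $\phi(e')=54$ and $\psi(e')=-1$.
- (d) Both $\phi$ and $\psi$ are negative at $t$ and on $B_0'\setminus\{a'\}$. Hence $\psi<0$ on $E_0'\setminus\{a'\}$.

Fix $r^+\in L\cap\operatorname{int}B_0$. Fix a segment $I\subset L$ which contains $[a',r^+]$ in its interior and lies in $\operatorname{int}H\cup\{r\}\cup\operatorname{int}B_0$. Fix interior points $y_1<-4$ and $y_2>y(r^+)$ of the interval $y(I)$.

Let $B_1$ be $B_0'$ shrunk towards $a'$, and let $A_0$ be the convex hull of $B_1$, $r^+$ and $2t-r^+$. If $B_1$ is small enough, the segments from $r^+$ to $B_1$ cross $y=0$ near $r$, and we have the following.

- (e) The polytope $A_0$ contains $t$, and $A_0\cap\{y\ge0\}\subset\operatorname{int}B_0\cup\operatorname{int}\Delta$. At every vertex of $A_0$ other than $a'$ and $r^+$, the functions $y$, $\phi$ and $\psi$ are negative. Finally, $z\ge0$ on $A_0$, with equality exactly on the base of $B_1$.

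We now choose small parameters $\epsilon,\theta,\zeta,\eta$ in this order, each sufficiently small in terms of all earlier choices.

Let $E_1$ be $E_0$ with the face $H$ moved out to $\phi=-\epsilon$. This leaves the pyramid unchanged near $a$. By (d), the set $B_0'\cap\{\phi\ge-\epsilon\}$ is a small neighborhood of $a'$ in $B_1$. By (e), the set $A_0\cap\{\phi\ge-\epsilon\}$ lies within $O(\epsilon)$ of $[a',r^+]$.

**Step 2: the cavity.** Put

$$C=\{|\phi|\le\epsilon/2,\ \ |\psi|\le\theta,\ \ y\in y(I)\}.$$

Call its face $\psi=-\theta$ the *mouth*, and use $(\phi,y)$ as coordinates there. By (d) and (e), $A_0$ and $E_1'$ meet $\partial C$ only in the mouth. More precisely, there is a constant $\lambda$, independent of the parameters, such that $E_1'\cap\{\psi\ge-\theta\}$ has $|\phi|,|y+4|\le\lambda\theta$, and $A_0$ meets the mouth inside the rectangle

$$-\lambda\theta\le\phi\le0,\qquad-4-\lambda\theta\le y\le y(r^+)+\lambda\theta.\tag{3.2}$$

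By (c), near $a'+\theta(e'-a')$ there is a point $q_0$ of the mouth which is interior to $E_1'$ and has $\phi(q_0)\ge\theta$. Put $w_1=(-\epsilon/4,y_1)$ and $w_2=(0,y_2)$.

The triangle $q_0w_1w_2$ contains the rectangle (3.2) in its interior. Indeed, $\phi>0$ on the side $q_0w_2$ except at $w_2$. In the strip $-\lambda\theta\le\phi\le0$, the side $w_1w_2$ has $y\ge y_2-O(\theta/\epsilon)$. In the same strip, the side $q_0w_1$ has $y\le-4+\lambda\theta-\lambda_1\theta/\epsilon$, with a fixed $\lambda_1>0$.

Let $Q$ be a tent in $C$ whose base has the vertices $w_1$, $w_2$, $(\epsilon/4,y_2)$, $(\epsilon/4,y_1)$. This base contains $E_1'\cap\partial C$ in its interior. Put $V=C-Q$. We take the apex $q$ of $Q$ so close to $q_0$ that:

- $q\in\operatorname{int}E_1'$;
- $a',r^+\in\operatorname{int}V$;
- $A_0$ meets $\partial V$ only in the interior of the face $qw_1w_2$.

**Step 3: the solid $G$.** Let $A$ be $A_0$ expanded about an interior point by the factor $1+\zeta$. Its lowest face $\Lambda$ lies in a plane $z=-\zeta_1<0$. Next define:

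- $B$, by expanding $B_0$ about $r$ by the factor $1+2\eta$;
- $T$, the tent in $B$ with apex $t+(0,\eta^3,0)$, whose base is $\Delta$ expanded about $r$ by the factor $1+\eta$;
- $E$, by moving the base of $E_1$ to the plane $y=\eta^2$.

Put

$$X=(B-T)\cup E,\qquad G=X-(V\cup A).$$

The inclusions in interiors and the disjointness statements used below are stable under small translations. We may therefore translate $A$, and afterwards $G'$, slightly to obtain general position. We suppress this in the notation.

By (a), $E$ meets $\partial(B-T)$ only in the interior of the lateral face of $T$ near the triangle $abt$, and the base of $E$ is interior to $B-T$. Near $a$ this uses $\eta^3\ll\eta^2\ll\eta$. Hence $X$ is a ball. Its vertices are saddles, the corners of $B$, the apex of $T$, and the vertices of $E$ near $e$. By the choice of $I$, we have $C\subset\operatorname{int}X$.

By (e), the vertices of $A$ lie in $\operatorname{int}V$ or outside $X$, and the apex of $T$ is interior to $A$. The polytope $A$ misses the edges of $B$, the base edges of $T$, the edges of $E$ in $\partial X$, and all edges of $V$. These include all convex edges of $X-V$. So Lemma 2.3 applies to $A$ and the exterior of $X-V$. The vertices of $G$ are thus saddles, the corners of $B$ and $C$, the apex $q$, and the vertices near $e$.

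The set $A\cap V$ is convex, and

$$A-X=A\cap\{\phi\le-\epsilon\}\cap\bigl(\{y\le0\}\cup T\bigr)$$

is star-shaped about $t$. Adding first $A$ and then $V$ to the exterior of $X$ therefore preserves acyclicity. Hence $G$ is a ball.

**Step 4: the union.** By Step 1, $B'\cap X\subset\operatorname{int}A$. Thus $G\cap B'=\emptyset$, likewise $G'\cap B=\emptyset$, and $G\cap G'\subset E\cap E'$.

Consider the points of $E\cap E'$ with $z\ge-\zeta_1$. They are close to the compact set $E_1\cap E_1'\cap\{z=0\}$. This set consists of $a'$, which is interior to $V$, and of interior points of the base of $B_1$. So the points under consideration lie in $\operatorname{int}V$, in $\operatorname{int}A$, or in the interior of the face $\Lambda$.

It follows that $G'$ meets no concave edge of $G$. We have just seen this for the edges of $A$. The edges of $C$ and the base edges of $Q$ miss $E'$ by Step 2. The remaining concave edges lie in $B$. By symmetry, Lemma 2.3 applies to $G$ and $G'$.

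It also follows that a point of $E\cap E'$ belongs to $G$ exactly when it has $z\le-\zeta_1$ and lies in $\{\psi\le-\theta\}\cup Q$. Put

$$Y=E\cap E'\cap\{y,z\le-\zeta_1\},\qquad Y_0=Y\cap\{\psi\le-\theta\}\cap\{\psi\le-\theta\}'.$$

Then $G\cap G'$ is the union of the convex sets $Y_0$, $Y\cap Q$ and $Y\cap Q'$. The last two are disjoint, as they lie near $a'$ and $a$ respectively. They meet $Y_0$ in convex sets containing $q_0$ and $q_0'$. Hence $G\cap G'$ is acyclic, and $W=G\cup G'$ is a ball.

The vertices of $E'$ near $e'$ and the apex $q'$, which is near $a$, are interior to $E$. They are also interior to $G$, because $\phi\le\epsilon$ on $A\cup V$, whereas $\phi(e')=54$ and $\phi(a)=36$. By symmetry the corresponding vertices of $G$ are interior to $G'$. So $W$ is simple, and its only corners are the vertices of $B$, $C$, $B'$ and $C'$.

The four tents give four disjoint cups spanned by these polytopes, since none of the later modifications touches them when the collars are thin. Finally, $x<50$ on $A\cup E\cup E'\cup B'$. The ray in the direction $(0,-1,0)$ from the point of the lateral surface of $T$ with $(x,z)=(100,-15)$ is therefore free. ∎

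### 3.3 Adding a cup

**Lemma 3.3.** *Spherical models exist in every order $k\ge3$, and symmetric ones in every order $k\ge5$.*

*Proof.* By Lemmas 3.1 and 3.2, it suffices to raise the order of a spherical model $W$ by one. Let $D$ be a large box containing $W$ in its interior, such that the free ray leaves $D$ through the interior of a face. Let $R$ be a thin box along the ray, running from just inside $W$ to just outside $D$. Put

$$W_1=D-(W\cup R).$$

Its boundary consists of $\partial W$ and $\partial D$ joined by a tube, so it is a sphere. The new vertices are saddles and the corners of $D$. The old cups are untouched, and $D$ spans the cup consisting of $\partial D\setminus\operatorname{int}R$ and a thin collar on the tube.

A ray which starts on a side wall of the tube, beyond this collar, and leaves through the opening is free. If $W$ is symmetric, all these choices can be made symmetrically. ∎

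## 4 An obstruction

We now show that three cups are too few. We use the structure theorem of Kuiper and Meeks [7, Fundamental Lemma 2], in the form given in [4, Sections 4.1 and 4.2].

**Theorem (Kuiper and Meeks).** *Let $M\subset\mathbb R^3$ be an embedded RIT sphere of class $C^2$ with total curvature $4\pi+8\pi k$. Then there are convex bodies $B_0,\dots,B_k$ and disjoint subsurfaces $M_0,\dots,M_k\subset M$ with the following properties.*

1. *$M_j$ is a component of $M\cap\partial B_j$. It is obtained from $\partial B_j$ by removing the interiors of disjoint planar convex disks, whose boundaries are called top-circles.*
2. *Every point with $K>0$ lies in some $M_j$.*
3. *Near a top-circle of $M_j$, the surface $M$ lies on the same side of the plane of that circle as $B_j$.*
4. *Each component of $M\setminus\bigcup M_j$ has at least two boundary circles.*

Call $B_j$ *positive* if its outer normal agrees with that of $M$ along $M_j$, and *negative* otherwise. Ekholm showed that if a component of $M\setminus\bigcup M_j$ is an annulus, then the two bodies that it joins have the same sign [4, Lemma 4.4].

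Call $B_j$ a *leaf* if $M_j$ has exactly one top-circle. Say that $B_i$ *enters* $B_j$ if $\operatorname{int}B_j$ contains a point of $M_i$ with $K>0$. Part (a) of the next lemma is a variant of an argument in the proof of [4, Theorem 4.2].

**Lemma 4.1.** *(a) Every leaf is entered by a body of the opposite sign. (b) Two leaves cannot enter each other.*

*Proof.* (a) Let $\Delta_j$ be the disk removed from the leaf $B_j$, and let $w$ be its inner normal. By 3, $M$ is tangent to the plane of $\Delta_j$ along the top-circle, and near that circle it lies in $B_j$. By 1, it does not lie in $\partial B_j$ there. So $Z=M\cap\operatorname{int}B_j$ is nonempty. Since $M$ is embedded, $\overline Z\subset Z\cup\Delta_j$.

Take a Morse direction $v$ close to $w$. The height in the direction $v$ attains its maximum over $\overline Z$ at a point $p\in Z$. Then $K(p)>0$, so $p\in M_i$ for some $i$, and $v$ is the outer normal of $B_i$ at $p$.

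The ray from $p$ in the direction $v$ next meets $M$ at a point of $M_j$, arriving from inside $B_j$. Thus one and the same component of $\mathbb R^3\setminus M$ lies outside $B_i$ along $M_i$ and inside $B_j$ along $M_j$. The signs are opposite.

(b) Suppose that the leaves $B_i$ and $B_j$ enter each other. Then $S=\partial(B_i\cap B_j)$ is a 2-sphere. Its subsets $\Delta_i\cap B_j$ and $\Delta_j\cap B_i$ are compact and convex, and so is their intersection. By Alexander duality, the complement of their union in $S$ is connected.

This complement is covered by the disjoint closed sets $M_i$ and $M_j$. It meets both, because points with $K>0$ do not lie on top-circles. This is a contradiction. ∎

**Proposition 4.2.** *No embedded RIT sphere has $k=1$ or $k=2$.*

*Proof.* The pieces into which the top-circles cut the sphere form a tree. Hence $\sum(r-1)=k$, where $r\ge2$ runs over the numbers of boundary circles of the components of $M\setminus\bigcup M_j$.

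If there is only one component, all bodies are leaves. Assign to each a body of the opposite sign which enters it. This self-map of a set with at most three elements has a cycle. The cycle has even length, hence length two, which contradicts Lemma 4.1(b).

Otherwise $k=2$ and there are two annuli. Then all bodies have the same sign and two of them are leaves, which contradicts Lemma 4.1(a). ∎

## 5 Proofs

### 5.1 Spheres in 3-space

*Proof of Theorem 1.1.* For $k=0$ take the round sphere. For $k\ge3$ apply Proposition 2.5 to the models of Lemma 3.3. The remaining values are excluded by Proposition 4.2. ∎

### 5.2 Density

*Proof of Theorem 1.2.* **Step 1: a simple approximation.** Let $X$ be the compact region bounded by $f(M)$, and let $d$ be the signed distance to $f(M)$, negative in $X$. Fix $\rho>0$ smaller than the radius of a tubular neighborhood of $f(M)$. The open balls of radius $\rho$ contained in $X$ cover $\operatorname{int}X$. By compactness, if a boundary point $p$ of such a ball is close to $\partial X$, then the outer normal of the ball at $p$ is close to $\nabla d(p)$.

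Take $\delta>0$ small and cover $\{d\le-\delta\}$ by finitely many of these balls. Replace each ball by a convex polytope inside it. Choose the polytopes so close to the balls that their interiors still cover, and that their face normals are close to the normals of the balls. Perturb them so that any three face planes have independent normals and no four have a common point.

The union $X_1$ of the polytopes is simple. Indeed, at most three planes pass through a boundary point. Three planes give a corner if they belong to one or to three polytopes, and a saddle if they belong to two. The boundary $\partial X_1$ lies in $\{-\delta<d<0\}$, and $\nabla d$ points outwards across each of its faces. So each short normal segment of $f(M)$ crosses $\partial X_1$ exactly once.

**Step 2: plugging the corners.** Let $p$ be a corner or a face point of $X_1$, and let $U$ be a small round ball about $p$. In $U$, one side of $\partial X_1$ agrees with a convex cone $Y$ with vertex $p$, which is trihedral or a half-space. Choose a line through $p$ with one open half in $\operatorname{int}Y$.

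Place a spherical model $W$ so that its free ray starts on the other half of this line and runs along it through $p$. If $W$ is far enough from $p$, it misses $Y$. Let $R$ be a thin box along the line, running from just inside $W$ to the interior of $Y$. Rotating $R$ about the line puts it in general position. Now shrink the whole picture towards $p$ until $W\cup R\subset\operatorname{int}U$, and add $W\cup R$ to the side $Y$.

By Lemma 2.3 the result is simple. The point $p$ no longer lies on the surface, and the only new corners are those of $W$, whose cups are untouched. A disk of the old surface has been replaced by a tube and a punctured sphere, so the new surface again meets $U$ in a disk.

Let $N$ be the number of corners of $X_1$. Using disjoint balls $U$, perform this operation at every corner with a model of order $3$, and at one face point with a model of order $m\ge3$. The resulting solid $X_2$ is a model of order $4N+m$. In this way we obtain every order $k\ge4N+3$.

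**Step 3: the isotopy.** Smooth $\partial X_1$ and $\partial X_2$ as in Proposition 2.5, with the same small $\tau$, and call the results $\Sigma_1$ and $\Sigma_2$. Then $\Sigma_2$ is strongly RIT with total curvature $4\pi(1+g+2k)$.

Taking $\xi=\nabla d$ in that proof shows that $\Sigma_1$ is a smooth normal graph over $f(M)$, of height less than $2\delta$. So we can first move $f(M)$ to $\Sigma_1$ along the normals.

Since the smoothing is local, $\Sigma_1$ and $\Sigma_2$ agree outside the balls $U$ and near their boundaries. Both meet each $U$ in a disk. To see this, choose $\xi$ tangent to $\partial U$, which is possible because the faces crossing $\partial U$ contain the radial direction.

By Alexander's theorem [5, Theorem 1.1] and the usual innermost circle argument, two such disks are ambient isotopic in $U$ relative to $\partial U$. These isotopies carry $\Sigma_1$ to $\Sigma_2$. The total displacement stays below $\epsilon$ if $\delta$ and the balls are small. ∎

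### 5.3 Higher dimensions

*Proof of Theorem 1.3.* Take a symmetric spherical model of order $k$ with mirror plane $z=0$, and smooth it with symmetric choices. We obtain a strongly RIT sphere $\Sigma\subset\mathbb R^2\times\mathbb R$ with $k+1$ disjoint symmetric cups. Its Morse height functions have $4k+2$ critical points.

No vertex lies on the mirror, so the faces meeting the mirror are perpendicular to it. Hence near $z=0$ the surface $\Sigma$ is a vertical cylinder. It follows that

$$\widetilde\Sigma=\{(p,\omega)\in\mathbb R^2\times\mathbb R^{n-1}:(p,|\omega|)\in\Sigma\}$$

is a smooth embedded hypersurface.

The half $\Sigma\cap\{z\ge0\}$ is a disk, since its double is a sphere. Choose a diffeomorphism from the upper hemisphere to this disk which near the boundary preserves $z$ and takes meridians to vertical lines. Rotating it gives a diffeomorphism $S^n\to\widetilde\Sigma$.

Let $(v,w)\in\mathbb R^2\times\mathbb R^{n-1}$ be a unit vector. For a symmetric compact subset of $\Sigma$, the maximum of the $(v,w)$-height on the rotated set equals the maximum of the $(v,|w|)$-height on the original set. Thus the rotated cups are $k+1$ disjoint cups of $\widetilde\Sigma$. By Lemma 2.1, the Morse height functions of all $C^0$-close immersions have at least $4k+2$ critical points.

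The normal of $\widetilde\Sigma$ at $(p,\omega)$ lies in $\mathbb R^2\times\mathbb R\omega$. For $w\ne0$, the critical points of the $(v,w)$-height therefore lie in $\mathbb R^2\times\mathbb Rw$. This 3-space meets $\widetilde\Sigma$ in a copy of $\Sigma$, and the critical points are exactly those of the $(v,|w|)$-height on that copy.

So there are $4k+2$ critical points for almost every $(v,w)$, and hence for every Morse direction. Formula (1.1) gives the value of the total curvature. ∎

**Remark 5.1.** Theorem 1.1 shows that a non-convex embedded sphere cannot always be made convex by an isotopy along which total curvature strictly decreases. It does not exclude isotopies that first move along a level set of $\kappa$. We do not know whether every embedded sphere $f$ can be isotoped to a round one while keeping the total curvature below $\kappa(f)+\epsilon$.
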